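\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\PP}{\mathcal P}
\newcommand{\Gdot}{G_\bullet}

\title{Prescribing Frobenius lengths over Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C.~Miller and A.~Singh found a module $M$ of finite length and finite projective
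dimension, over a Gorenstein ring of dimension $d=5$, for which
$\ell(F^n(M))/p^{nd}$ varies with $n$. We show that in high dimension this
function can be prescribed almost freely. Given a prime $p$ and an even
polynomial $u\in\Q[s]$ that is positive on $[0,1]$, there is a Gorenstein normal
domain with a cyclic module of this kind for which $\ell(F^n(M))/p^{nd}$ is a
constant multiple of $u(p^{-n})$. The proof rests on explicit modules of finite
projective dimension over the quadrics $x_1y_1+\dots+x_ky_k=0$, whose lengths are
quadratic in $k$ and whose intersection multiplicity with a linear subspace is
$-2^{k-2}$.
\end{abstract}

\section{Introduction}

Let $K$ be a perfect field of characteristic $p>0$, and let $R$ be a
Cohen-Macaulay local ring of dimension $d$, essentially of finite type over $K$
and with residue field $K$. If $M$ is an $R$-module of finite length and finite
projective dimension, the local Riemann-Roch formula yields a polynomial
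$u_M\in\Q[s]$ such that
$$
\ell(F^n(M))=p^{nd}\,u_M(p^{-n})\qquad\text{for all }n\ge0,
$$
where $F$ is the Frobenius functor. Thus $u_M(1)$ is the length of $M$, and
$u_M(0)$ is S.~Dutta's limit multiplicity. A conjecture of L.~Szpiro \cite{Sz}
predicted that $u_M$ is constant. Dutta \cite{Du} proved this for complete
intersections and for Gorenstein rings of dimension at most three. P.~Roberts
\cite{Ro1} derived a Cohen-Macaulay counterexample from the module of Dutta,
Hochster and McLaughlin \cite{DHM}. The Gorenstein case was settled by C.~Miller
and A.~Singh \cite{MS}, who found modules with $u_M=220\pm2s^2$ over a Gorenstein
normal domain of dimension five and characteristic two.

Roberts and V.~Srinivas \cite{RS} and K.~Kurano \cite{Ku} later used $K$-theory to
obtain counterexamples over cones on many smooth projective varieties; see
\cite{PR} for a constructive approach. The result closest to ours is due to
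C-Y.~J.~Chan and Kurano \cite[Theorem 1.1]{CK}. They ask which functions are
Hilbert-Kunz functions, and show that over Cohen-Macaulay rings the \emph{signs}
of the coefficients of $s^i$ in $u_{R/I}$, for $0<i<d/2$, can be chosen at will.
These results do not determine how large the other coefficients can be compared
with $u_M(0)$, that is, how badly Szpiro's equality can fail.

There are some evident restrictions. If $M\ne0$, then $u_M$ is positive at $0$
and at the points $\pm p^{-n}$, and if $R$ is Gorenstein then $u_M$ is even; see
Section~\ref{background}. Our main result is that positivity on the interval
spanned by these points suffices.

\begin{theorem}\label{main}
Let $K$ be a perfect field of characteristic $p>0$, and let $u\in\Q[s]$ be
positive on $[-1,1]$. For every sufficiently large $d$ there exist a
Cohen-Macaulay normal local domain $(R,\m,K)$ of dimension $d$, essentially of
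finite type over $K$, an $\m$-primary ideal $I$ of finite projective dimension,
and a rational number $c>0$, such that
$$
\ell(F^n(R/I))=\ell(R/I^{[p^n]})=c\,p^{nd}\,u(p^{-n})\qquad\text{for all }n\ge0.
$$
If $u$ is even, then $R$ may be chosen to be Gorenstein.
\end{theorem}

For functions of the shape found by Miller and Singh this gives the exact range:
a positive multiple of $1+bs^2$, with $b\in\Q$, occurs over a Gorenstein ring if
and only if $b>-1$. Their examples have $b=\pm1/110$. It also follows that the
limit multiplicity and any finite number of the terms $\ell(F^n(M))/p^{nd}$ can
have arbitrary positive rational ratios. We do not control the dimension in
Theorem~\ref{main}, and we do not know whether positivity on the whole interval
is necessary in general.

The main ingredient is a family of very short modules over quadrics.

\begin{theorem}\label{quadric}
Let $K$ be any field, let $k\ge2$, and set
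$$
A=K[x_1,\dots,x_k,y_1,\dots,y_k]_{(x,y)}/(x_1y_1+\dots+x_ky_k),
\qquad P=(x_1,\dots,x_k)A.
$$
There is an $A$-module $N$ of finite projective dimension and of length
$8k^2+4k+1$ such that
$$
\chi(N,A/P)=\sum_i(-1)^i\ell(\Tor_i^A(N,A/P))=-2^{k-2}.
$$
If $K$ does not have characteristic two, there is such a module of length
$2k^2+1$.
\end{theorem}

Every nonzero $A$-module of finite length and finite projective dimension
satisfies $|\chi(N,A/P)|<2^{k-2}\ell(N)$, so the ratio of intersection
multiplicity to length is best possible up to a factor quadratic in $k$. For
$k=3$ and characteristic other than two we obtain $\chi=-2$ with length $19$; the
module in \cite{MS} has length $55$.

\section{Background}\label{background}

From now on a \emph{local ring} is the localization of a finitely generated
$K$-algebra at a maximal ideal with residue field $K$. For a local ring $(A,\m)$
and indeterminates $t=t_1,\dots,t_m$ we write $A\langle t\rangle=A[t]_{(\m,t)}$.
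We denote by $\PP(R)$ the class of $R$-modules of finite length and finite
projective dimension.

Let $R$ be Cohen-Macaulay of dimension $d$, and let $\Gdot$ be the minimal free
resolution of $M\in\PP(R)$. By \cite[Theorem 1.7, Lemma 1.8]{PS}, the complex
$F^n(\Gdot)$ resolves $F^n(M)$, and it remains acyclic after tensoring with a
maximal Cohen-Macaulay module $X$. The local Riemann-Roch formula gives
\begin{equation}\label{RR}
\ell(F^n(M)\otimes X)=\chi(F^n(\Gdot)\otimes X)
=\sum_{i=0}^dp^{ni}\ch_i(\Gdot)(\tau_i(X)),
\end{equation}
and the Todd classes of the canonical module satisfy
$\tau_i(\omega_R)=(-1)^{d-i}\tau_i(R)$; see \cite[Chapter 12]{Ro2} and
\cite[\S2]{CK}. Hence $u_M(s)=\sum_i\ch_i(\Gdot)(\tau_i(R))\,s^{d-i}$, and
\begin{equation}\label{dual}
\ell(F^n(M)\otimes\omega_R)=p^{nd}\,u_M(-p^{-n}).
\end{equation}
So $u_M$ is even if $R$ is Gorenstein. If $M\neq0$ then $u_M(\pm p^{-n})>0$, and
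$u_M(0)>0$ because $F^n(M)$ maps onto $R/\m^{p^n}$.

Let $X$ be a maximal Cohen-Macaulay module over a Cohen-Macaulay local ring $A$.
By a \emph{cover of $A$ of type $X$} we mean a local ring $R$ which is an algebra
over some $A\langle t\rangle$, and is isomorphic to $X\otimes_AA\langle t\rangle$
as an $A\langle t\rangle$-module. Such a ring is Cohen-Macaulay.

\begin{lemma}\label{rules}
Let all rings below be Cohen-Macaulay local rings.
\begin{enumerate}
\item The polynomial $u_M$ is additive on short exact sequences in $\PP(R)$. If
$E$ is the quotient of $R$ by a system of parameters, then $u_E$ is the constant
$\ell(E)$.
\item Let $R$ be the localization of $R_1\otimes_KR_2$ at the ideal generated by
the two maximal ideals. If $M_i\in\PP(R_i)$, then $M=M_1\otimes_KM_2$ is in
$\PP(R)$ and $u_M=u_{M_1}u_{M_2}$. In particular, a module $N\in\PP(A)$, with $t$
acting as zero, lies in $\PP(A\langle t\rangle)$ and has the same polynomial over
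both rings.
\item Let $R$ be a cover of $A$ of type $X$, and let $N\in\PP(A)$. Then
$M=N\otimes_{A\langle t\rangle}R$ is in $\PP(R)$, and
$$
u_M(p^{-n})=\ell(F_A^n(N)\otimes_AX)/p^{n\dim A}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds since $F^n$ is exact on modules of finite projective dimension and
a system of parameters is a regular sequence. For (2), tensor the two resolutions
over $K$. In (3), a finite free resolution of $N$ over $A\langle t\rangle$ stays
acyclic on tensoring with the maximal Cohen-Macaulay module $R$. Moreover
$$
F_R^n(M)\cong F^n_{A\langle t\rangle}(N)\otimes_{A\langle t\rangle}R
\cong(F_A^n(N)\otimes_AX)\otimes_KK[t]/(t_1^{p^n},\dots,t_m^{p^n}),
$$
and $\dim R=\dim A+m$.
\end{proof}

We shall also need the representation theorem of J.-L.~Krivine \cite{Kr}, often
named after Kadison and Dubois; see \cite[\S5.4]{Ma}.

\begin{theorem}[Krivine]\label{krivine}
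Let $B$ be a commutative $\Q$-algebra, and let $\mathcal S\subseteq B$ contain
$\Q_{\ge0}$ and be closed under sums and products. Suppose that every $b\in B$ is
\emph{bounded}, that is, $C\pm b\in\mathcal S$ for some positive integer $C$. If
$u\in B$ satisfies $\varphi(u)>0$ for every ring homomorphism
$\varphi\colon B\to\mathbb R$ that is nonnegative on $\mathcal S$, then
$u\in\mathcal S$.
\end{theorem}

It suffices to check boundedness on a set of generators of $B$. Indeed, the
bounded elements form a $\Q$-subalgebra, because
$$
2(CC'\pm bb')=(C+b)(C'\pm b')+(C-b)(C'\mp b').
$$

\section{Overview of the construction}\label{overview}

Theorem~\ref{quadric} is proved in Section~\ref{modules}, and the following
proposition in Section~\ref{rings}. Here we deduce Theorem~\ref{main} from these
two results. The idea of passing from a hypersurface to a finite extension with a
chosen module structure comes from \cite{Ro1} and \cite{MS}.

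\begin{proposition}\label{covers}
Let $A$ be a Cohen-Macaulay normal local domain.
\begin{enumerate}
\item If $L$ is a maximal Cohen-Macaulay $A$-module of rank $r\ge1$, then $A$ has
a cover of type $A^r\oplus L$ which is a normal domain.
\item The ring $A$ has a cover of type $A\oplus\omega_A$ which is a Gorenstein
normal domain.
\end{enumerate}
\end{proposition}

Let $A$ and $P$ be as in Theorem~\ref{quadric}, so that $\dim A=2k-1$ and $A/P$
is regular of dimension $k$. Let $\Delta=\Delta_0\oplus\Delta_1$ be the exterior
algebra of $K^k$, split into its even and odd parts. It has the usual basis
$e_\sigma$, indexed by the subsets $\sigma$ of $\{1,\dots,k\}$. Let $\eta_i$ be
left multiplication by the $i$th basis vector of $K^k$, and let $\xi_i$ be
contraction with its dual. Then
$$
\xi_i^2=\eta_i^2=0,\qquad \xi_i\eta_i+\eta_i\xi_i=1,
$$
and operators with different indices anticommute. These operators identify
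$\End_K(\Delta)$ with a Clifford algebra; for the role of this algebra in the
theory of modules over quadrics see \cite{BEH}.

Tate's free resolution of $A/P$, \cite[Theorem 4]{Ta}, has the module
$\bigoplus_{i\ge0}\bigwedge^{j-2i}A^k$ in degree $j$. From degree $k$ on it is the
periodic complex
\begin{equation}\label{tate}
\cdots\longrightarrow A\otimes\Delta_0\xrightarrow{\ \delta\ }A\otimes\Delta_1
\xrightarrow{\ \delta\ }A\otimes\Delta_0\longrightarrow\cdots,\qquad
\delta=\sum_{i=1}^k(x_i\otimes\xi_i+y_i\otimes\eta_i).
\end{equation}
The module $L=\coker(A\otimes\Delta_1\to A\otimes\Delta_0)$ is a $2k$th syzygy of
$A/P$, and so is maximal Cohen-Macaulay. It is free at the prime
$(x_2,\dots,x_k,y_1,\dots,y_k)$, where $A$ is regular. Modulo this prime we have
$\delta=x_1\otimes\xi_1$, so $L$ has rank $2^{k-2}$. Consequently
\begin{equation}\label{class}
[L]=2^{k-2}[A]+[A/P]
\end{equation}
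in the Grothendieck group of finitely generated $A$-modules.

Let $N\in\PP(A)$ have resolution $\Gdot$. Since $A$ is a hypersurface,
$\ell(F^n(N))=p^{n(2k-1)}\ell(N)$ by \cite[Theorem 1.9]{Du}. We also have
$F_A^n(\Gdot)\otimes A/P=F^n_{A/P}(\Gdot\otimes A/P)$, and $F^n_{A/P}$ is exact
and multiplies lengths by $p^{nk}$. Hence \eqref{class} gives
\begin{equation}\label{spinor}
\ell(F^n(N)\otimes L)=2^{k-2}\ell(N)\,p^{n(2k-1)}+\chi(N,A/P)\,p^{nk}.
\end{equation}

The sign of $\chi(N,A/P)$ can be reversed as in \cite[\S7]{MS}. Put
$P'=(y_1,x_2,\dots,x_k)$. Then $[A/P]+[A/P']=[A/(x_2,\dots,x_k)]$, and the Koszul
complex of the regular sequence $x_2,\dots,x_k$ shows that
$\chi(N,A/(x_2,\dots,x_k))=0$. So the twist $N'$ of $N$ by the automorphism
exchanging $x_1$ and $y_1$ satisfies $\chi(N',A/P)=-\chi(N,A/P)$. If $N\ne0$,
then $N\otimes L$ and $N'\otimes L$ are nonzero, and \eqref{class} yields the
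bound $|\chi(N,A/P)|<2^{k-2}\ell(N)$ stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathcal S\subseteq\Q[s]$ be the set of polynomials $c\,u_M$, where
$c\in\Q_{\ge0}$ and $M\in\PP(R)$ for some Cohen-Macaulay normal local domain $R$.

\emph{Step 1: $\mathcal S$ contains $\Q_{\ge0}$ and is closed under sums and
products.} Since $K$ is perfect, the ring $R$ in Lemma~\ref{rules}(2) is normal
and Cohen-Macaulay when $R_1$ and $R_2$ are, and being local it is a domain. So
$\mathcal S$ is closed under products. Let $E_i$ be the quotient of $R_i$ by a
system of parameters. The $R$-module
$(M_1\otimes E_2)^a\oplus(E_1\otimes M_2)^b$ has polynomial
$$
a\,\ell(E_2)\,u_{M_1}+b\,\ell(E_1)\,u_{M_2}.
$$
Varying $a$ and $b$, we see that $\mathcal S$ is closed under sums. The constants
come from the modules $E_i$.

\emph{Step 2: for $k\ge2$ and $\ell_k=8k^2+4k+1$, both polynomials
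$2\ell_k\pm s^{k-1}$ lie in $\mathcal S$.} The quadric $A$ is a normal domain, so
by Proposition~\ref{covers} it has a normal cover of type $A^r\oplus L$, where
$r=2^{k-2}$. Extend the module $N$ of Theorem~\ref{quadric}, and its twist $N'$,
to this cover. By Lemma~\ref{rules}(3) and \eqref{spinor}, the resulting
polynomials are $2^{k-2}(2\ell_k\mp s^{k-1})$.

\emph{Step 3: $\mathcal S$ contains every polynomial that is positive on
$[-1,1]$.} The case $k=2$ of Step 2 shows that $s$ is bounded, so every element
of $\Q[s]$ is. A homomorphism $\Q[s]\to\mathbb R$ that is nonnegative on
$\mathcal S$ is evaluation at a number $s_0$ with
$$
|s_0|^{k-1}\le2(8k^2+4k+1)\qquad\text{for all }k\ge2.
$$
This forces $|s_0|\le1$, and Theorem~\ref{krivine} applies.

\emph{Step 4: Gorenstein rings.} Let $u$ be as in the theorem, and choose a
rational $\epsilon>0$ such that $u-\epsilon$ is still positive on $[-1,1]$. By
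Step 3 we have $u_M=c\,(u-\epsilon)$, for some rational $c>0$ and some module $M$
over a Cohen-Macaulay normal local domain $R$. If $u$ is even, we replace $R$ by a
Gorenstein normal cover of type $R\oplus\omega_R$, and $M$ by its extension. By
Lemma~\ref{rules}(3) and \eqref{dual}, the new polynomial is $u_M(s)+u_M(-s)$, so
the only effect is to double $c$.

\emph{Step 5: cyclic modules.} Let $E$ be the quotient of $R$ by a system of
parameters that annihilates $M$. Choose positive integers $a,b$ with
$ac\epsilon=b\,\ell(E)$, and set $W=M^a\oplus E^{b-1}$. Sending indeterminates
$t_1,\dots,t_m$ to generators of $W$, we may write the idealization $E\ltimes W$
as $R\langle t\rangle/I$. Here $m$ can be any sufficiently large integer. In the
exact sequence of $R\langle t\rangle$-modules
$$
0\longrightarrow W\longrightarrow R\langle t\rangle/I\longrightarrow E
\longrightarrow0,
$$
the outer terms are killed by $t$. By Lemma~\ref{rules}, the middle term lies in
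$\PP(R\langle t\rangle)$, and its polynomial is
$ac\,(u-\epsilon)+b\,\ell(E)=ac\,u$. The ring $R\langle t\rangle$ and the ideal
$I$ have all the required properties.
\end{proof}

The subexponential growth of the lengths $\ell_k$ is what makes Step 3 work. No
finite list of examples would do. Their polynomials would all be positive at some
$s_0>1$, as would all sums and products of them, and this excludes $1+bs^2$ for
$b$ close to $-1$.

\section{Short modules of finite projective dimension}\label{modules}

In this section $K$ is arbitrary. As in \cite{DHM} and \cite{MS}, we describe a
module killed by $\m^3$ through the matrices by which the variables act, and then
compute two ranks. We first reduce the problem to the construction of a family of
complexes of vector spaces, indexed by the subsets $\sigma$ of $\{1,\dots,k\}$,
whose cohomology detects the parity of $|\sigma|$.

\begin{lemma}\label{criterion}
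Let $N=N^0\oplus N^1\oplus N^2$ be a finite dimensional graded vector space with a
homogeneous basis. Suppose given a differential $\partial_\sigma$ of degree one on
$N$ for each $\sigma$, and a subset $\lambda(\beta)\subseteq\{1,\dots,k\}$ with
$|\lambda(\beta)|\equiv\deg\beta\pmod 2$ for each basis element $\beta$. Assume
the following.
\begin{enumerate}
\item[(a)] Let $\beta,\beta'$ be basis elements. Either the coefficient of
$\beta'$ in $\partial_\sigma\beta$ is zero for all $\sigma$, or $\lambda(\beta)$
and $\lambda(\beta')$ differ in exactly one element $i$, and this coefficient
depends only on whether $i\in\sigma$.
\item[(b)] The total cohomology of each $\partial_\sigma$ has dimension one. There
are basis elements $\beta_0\in N^0$ and $\beta_2\in N^2$, with
$\lambda(\beta_0)=\lambda(\beta_2)=\emptyset$, such that this cohomology is
spanned by a cocycle in $N^0$ involving $\beta_0$ when $|\sigma|$ is even, and by
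the class of $\beta_2$ when $|\sigma|$ is odd.
\end{enumerate}
Then $N$ can be made into an $A$-module of finite projective dimension, of length
$2(\dim N^0+\dim N^2)-1$, with $\chi(N,A/P)=-2^{k-2}$.
\end{lemma}

\begin{proof}
Put $n_j=\dim N^j$ and $\ell=\dim N$. By (b) we have $n_0-n_1+n_2=1$, so
$\ell=2(n_0+n_2)-1$.

Let $w_i=\xi_i+\eta_i$. Then $w_i^2=1$, and $w_ie_\sigma=\pm e_{\sigma'}$, where
$\sigma'$ differs from $\sigma$ exactly in $i$. For a subset $\lambda$, let
$w_\lambda$ be the product of the $w_i$ with $i\in\lambda$, in increasing order.
Let $\rho\colon N\to N$ send $\beta_0$ to $\beta_2$ and the other basis elements
to zero. Define endomorphisms of $N\otimes\Delta$ by
$$
\partial(v\otimes e_\sigma)=\partial_\sigma v\otimes e_\sigma,\qquad
D=\partial+\rho\otimes w_1,\qquad
U(\beta\otimes e)=\beta\otimes w_{\lambda(\beta)}e,\qquad
\delta_N=UDU^{-1}.
$$
Since $\partial^2=0$ and $\rho$ has degree two, we have $D^2=0$, and so
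$\delta_N^2=0$.

\emph{The module structure.} Regard these maps as matrices, indexed by the basis
of $N$, with entries in $\End_K(\Delta)$. The operator $\eta_i\xi_i$ is the
projection onto the span of the $e_\sigma$ with $i\in\sigma$, and $\xi_i\eta_i$ is
the complementary projection. So by (a), a nonzero entry of $\partial$ has the
form $\theta=a\,\xi_i\eta_i+b\,\eta_i\xi_i$ with $a,b\in K$. As $\theta$ commutes
with $w_j$ for $j\ne i$, the corresponding entry
$w_{\lambda(\beta')}\theta\,w_{\lambda(\beta)}^{-1}$ of $\delta_N$ is, up to sign,
one of
$$
w_i\theta=b\,\xi_i+a\,\eta_i,\qquad \theta w_i=a\,\xi_i+b\,\eta_i.
$$
The only other nonzero entry of $\delta_N$ is $w_1$. Therefore
$$
\delta_N=\sum_{i=1}^k(X_i\otimes\xi_i+Y_i\otimes\eta_i)
$$
for endomorphisms $X_i,Y_i$ of $N$ which strictly raise degrees.

Write $\gamma_1,\dots,\gamma_{2k}$ for $\xi_1,\dots,\xi_k,\eta_1,\dots,\eta_k$,
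and $Z_1,\dots,Z_{2k}$ for $X_1,\dots,X_k,Y_1,\dots,Y_k$. Then
$$
0=\delta_N^2=\sum_{i<j}(Z_iZ_j-Z_jZ_i)\otimes\gamma_i\gamma_j
+\Big(\sum_{i=1}^kY_iX_i\Big)\otimes1.
$$
The elements $1$ and $\gamma_i\gamma_j$, for $i<j$, are linearly independent in
the Clifford algebra. So the $Z_i$ commute and $\sum X_iY_i=0$. This makes $N$ an
$A$-module of length $\ell$, killed by $\m^3$, and $\delta_N$ is the differential
of the complex \eqref{tate} tensored with $N$.

\emph{The ranks.} Since $w_{\lambda(\beta)}$ has the parity of $\deg\beta$, the
rank of $\delta_N$ on $N\otimes\Delta_1$ is the rank of $D$ on
$$
(N^0\otimes\Delta_1)\oplus(N^1\otimes\Delta_0)\oplus(N^2\otimes\Delta_1).
$$
By (b), the image contains $\partial(N^1\otimes\Delta_0)=N^2\otimes\Delta_0$.
Modulo this subspace the image is $\partial(N^0\otimes\Delta_1)$, which has
dimension $2^{k-1}n_0$. The rank is therefore $2^{k-1}(n_0+n_2)=2^{k-2}(\ell+1)$.

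Likewise the rank of $\delta_N$ on $N\otimes\Delta_0$ is the rank of $D$ on
$$
(N^0\otimes\Delta_0)\oplus(N^1\otimes\Delta_1)\oplus(N^2\otimes\Delta_0).
$$
If $|\sigma|$ is even and $z\in N^0$ is the cocycle in (b), then
$D(z\otimes e_\sigma)$ is a nonzero multiple of $\beta_2\otimes w_1e_\sigma$. So
the image contains $\beta_2\otimes\Delta_1$ and $\partial(N^1\otimes\Delta_1)$,
which together span $N^2\otimes\Delta_1$. Modulo this subspace the image is
$\partial(N^0\otimes\Delta_0)$, which has dimension $2^{k-1}(n_0-1)$. The rank is
therefore $2^{k-2}(\ell-1)$.

The two ranks add up to
$2^{k-1}\ell=\dim(N\otimes\Delta_0)=\dim(N\otimes\Delta_1)$, and so
$\Tor_j^A(N,A/P)=0$ for $j\gg0$. As $K$ has a finite free resolution over $A/P$,
it follows that $\Tor_j^A(N,K)=0$ for $j\gg0$, so $N$ has finite projective
dimension; compare \cite[Lemma 2.2]{MS}. Finally,
$\ell(N\otimes L)=2^{k-1}\ell-2^{k-2}(\ell+1)$, and \eqref{class} gives
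$$
\chi(N,A/P)=\ell(N\otimes L)-2^{k-2}\ell=-2^{k-2}.
$$
\end{proof}

The complexes we need are made from cellular cochains on the triangle
$$
T=\{(a,b)\in\mathbb R^2:0\le b\le a\le k\},
$$
whose closed sides we denote by
$$
T_1=\{b=0\},\qquad T_2=\{a=k\},\qquad T_3=\{a=b\}.
$$
Cut $T$ along the lines $a\in\Z$ and $b\in\Z$. The $2$-cells are the squares
$[i-1,i]\times[j-1,j]$ with $i>j$, and $k$ half squares along $T_3$. Orient the
edges in the direction of increasing coordinates and the $2$-cells
counterclockwise, and write $[c':c]$ for the incidence numbers. Let $v(c)$ be the
lower left vertex of a cell $c$, and set
$$
\lambda(c)=
\begin{cases}
\emptyset&\text{if $c$ is a vertex or a half square,}\\
\{i\}&\text{if $c$ is an edge on which a coordinate ranges over $[i-1,i]$,}\\
\{i,j\}&\text{if $c$ is the square $[i-1,i]\times[j-1,j]$.}
\end{cases}
$$
Then $|\lambda(c)|\equiv\dim c\pmod2$. For an integer $0\le a\le k$, let
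$\sigma(a)\in\Z/2$ be the parity of $|\sigma\cap\{1,\dots,a\}|$, and put
$$
h_\sigma(c)=(\sigma(a),\sigma(b))\in(\Z/2)^2,\qquad\text{where }(a,b)=v(c).
$$

Suppose that $[c':c]\neq0$. Inspecting the cases in which $c'$ is an edge, a
square, or a half square, we find that $\lambda(c)$ and $\lambda(c')$ differ in
exactly one element $i$. We also find that in passing from $v(c')$ to $v(c)$, each
coordinate either stays fixed or moves from $i-1$ to $i$. Consequently
\begin{equation}\label{local}
h_\sigma(c')-h_\sigma(c)\quad\text{depends only on whether }i\in\sigma.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{quadric}]
Let $N$ have as a basis the pairs $(c,g)$, where $c$ is a cell and
$g=(g_1,g_2)\in(\Z/2)^2$ satisfies
$$
g_2=0\ \text{ if }c\subseteq T_1,\qquad
g_1=0\ \text{ if }c\subseteq T_2,\qquad
g_1=g_2\ \text{ if }c\subseteq T_3.
$$
Give $(c,g)$ the degree $\dim c$ and the subset $\lambda(c)$, and define
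$$
\partial_\sigma(c,g)=\sum_{c'}[c':c]\,\big(c',\,g+h_\sigma(c')-h_\sigma(c)\big).
$$
To see that this is a differential on $N$, and to find its cohomology, fix
$\sigma$ and relabel $(c,g)$ by $c$ and $\bar g=g-h_\sigma(c)$. The formula then
becomes the usual coboundary, with $\bar g$ held fixed. The three conditions
become
$$
\bar g_2=0\ \text{ on }T_1,\qquad
\bar g_1\equiv|\sigma|\ \text{ on }T_2,\qquad
\bar g_1=\bar g_2\ \text{ on }T_3.
$$
Thus $(N,\partial_\sigma)$ is the direct sum of four relative cochain complexes
$C^\bullet(T,T_{\bar g};K)$, where $T_{\bar g}$ is the union of the sides whose
condition $\bar g$ violates. These unions are as follows.
$$
\begin{array}{c|cccc}
\bar g&(0,0)&(1,0)&(1,1)&(0,1)\\ \hline
|\sigma|\text{ even}&\emptyset&T_2\cup T_3&T_1\cup T_2&T_1\cup T_3\\
|\sigma|\text{ odd}&T_2&T_3&T_1&T_1\cup T_2\cup T_3
\end{array}
$$
A triangle has no cohomology relative to one or two of its sides. So for even
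$|\sigma|$ the cohomology is one dimensional, spanned by the sum of the vertices
with $\bar g=(0,0)$. For odd $|\sigma|$ it is one dimensional, spanned by any
$2$-cell with $\bar g=(0,1)$.

Let $c_0$ be the vertex $(0,0)$, and let $c_2$ be the half square containing it.
Since $h_\sigma(c_0)=h_\sigma(c_2)=0$ for all $\sigma$, condition (b) of
Lemma~\ref{criterion} holds with $\beta_0=(c_0,(0,0))$ and
$\beta_2=(c_2,(0,1))$. Condition (a) follows from \eqref{local}. Counting
interior vertices, other vertices apart from the corners, and corners, we get
$$
\dim N^0=4\binom{k-1}2+6(k-1)+3=2k^2+1,\qquad\text{while}\qquad
\dim N^2=4\binom{k+1}2.
$$
The lemma now gives a module of length $8k^2+4k+1$.

Suppose next that the characteristic is not two. Define
$\iota\colon T_1\to T_2$ by $\iota(a,0)=(k,a)$. This time let $N$ be the space of
cellular cochains $f$ on $T$ which vanish on the edges of $T_3$, are constant on
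the vertices of $T_3$, and satisfy $f(\iota c)=f(c)$ for all cells
$c\subseteq T_1$. These conditions divide the cells, other than the edges of
$T_3$, into classes, and the sums over the classes form a basis of $N$. The
function $\lambda$ is constant on each class.

Let $\varepsilon_\sigma$ multiply the value of a cochain on $c$ by
$(-1)^{\sigma(a)+\sigma(b)}$, where $(a,b)=v(c)$. Then $\varepsilon_\sigma N$ is
defined by the same conditions as $N$, except that the last one becomes
$f(\iota c)=(-1)^{|\sigma|}f(c)$. Collapsing $T_3$ to a point and gluing $T_1$ to
$T_2$ by $\iota$ turns $T$ into a real projective plane. The space
$\varepsilon_\sigma N$, with the usual coboundary, is the cellular cochain complex
of this surface. The coefficients are constant if $|\sigma|$ is even, and are
twisted by the orientation character if $|\sigma|$ is odd. Since $2$ is
invertible, the cohomology is spanned by the constant $0$-cochain in the first
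case, and by any $2$-cell in the second.

Let $\partial_\sigma$ be the conjugate of the coboundary by $\varepsilon_\sigma$.
Then (b) holds for the basis elements containing $c_0$ and $c_2$, and (a) again
follows from \eqref{local}. Here $\dim N^0=\binom k2+1$ and
$\dim N^2=\binom{k+1}2$, so the length is $2k^2+1$.
\end{proof}

\section{Construction of normal and Gorenstein rings}\label{rings}

If nilpotents were allowed, idealizations would supply the covers we need, as in
\cite{CK}; recall that $A\ltimes\omega_A$ is Gorenstein \cite{Re}. To obtain
normal domains we use two familiar substitutes, a characteristic polynomial and a
square root. Taking their coefficients to be indeterminates makes normality easy
to check in every characteristic.

\begin{lemma}\label{spectral}
Let $A$ be a Cohen-Macaulay normal local domain, and let $L$ be a maximal
Cohen-Macaulay module of rank $r\ge1$. There is a normal local domain $B$, free of
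rank $r$ over some $A\langle t\rangle$, such that $J=L\otimes_AA\langle t\rangle$
is a maximal Cohen-Macaulay $B$-module of rank one.
\end{lemma}

\begin{proof}
Let $\theta_1,\dots,\theta_m$ generate the module $\End_A(L)$, and let $g(z)$ be
the characteristic polynomial of $\Theta=\sum t_i\theta_i$. Since $A$ is normal
and $L$ is free in codimension one, $g$ lies in $A[t,z]$. It is monic in $z$ and
homogeneous of degree $r$ in $t,z$. Hence $B=A\langle t\rangle[z]/(g)$ is free of
rank $r$ over $A\langle t\rangle$, and is a Cohen-Macaulay local ring with residue
field $K$.

By flatness, a prime of $B$ of height at most one contracts to a prime $\p$ of $A$
of height at most one. Then $A_\p$ is regular and $L_\p$ is free. As the
$\theta_i$ generate $\End(L_\p)$, the $r^2$ entries of $z-\Theta$ are part of a
system of variables for $A_\p[t,z]$. So $A_\p[t,z]/(g)$ is a polynomial ring over
the generic determinantal hypersurface over $A_\p$, and is normal. By Serre's
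criterion $B$ is normal, and hence a domain.

By the Cayley-Hamilton theorem, $J$ is a $B$-module with $z$ acting as $\Theta$.
It is maximal Cohen-Macaulay, and it has rank one because $J$ and $B$ have the
same rank over $A\langle t\rangle$.
\end{proof}

\begin{lemma}\label{double}
Let $B$ be a Cohen-Macaulay normal local domain, and let $J$ be a maximal
Cohen-Macaulay module of rank one. Then $B$ has a cover $R$ of type $B\oplus J$
which is a normal domain. If $J\cong\omega_B$, then $R$ is Gorenstein.
\end{lemma}

\begin{proof}
Identify $J$ with an ideal, and let $b_1,\dots,b_m$ generate the fractional ideal
$(B:J^2)$. Put $B'=B\langle t\rangle$, $J'=JB'$ and $b=\sum t_ib_i$. The linear
form $b$ is not a square in the fraction field of $B'$, so
$$
R=B'\oplus J'\sqrt b
$$
is a domain. As $(J'\sqrt b)^2\subseteq(t)B'$, it is local with residue field $K$.
It is therefore a cover of the required type.

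By going down, a prime of $R$ of height one contracts to a prime $\p$ of $B$ of
height at most one. Write $J_\p=aB_\p$. The local ring of $R$ in question is a
localization of
$$
B_\p[t,z]\big/\big(z^2-\textstyle\sum_it_i\,a^2b_i\big).
$$
One of the elements $a^2b_i$ is a unit of $B_\p$. Eliminating the corresponding
$t_i$, we see that this is a polynomial ring over the regular ring $B_\p$. Since
$R$ is Cohen-Macaulay, it is normal.

If $J\cong\omega_B$, then $\omega_R=\Hom_{B'}(R,J')\cong J'\oplus B'$. Let
$\pi\in\omega_R$ take the coefficient of $\sqrt b$. Under this isomorphism
$(x+y\sqrt b)\pi$ corresponds to $(y,x)$, so $\pi$ is a free generator of
$\omega_R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{covers}]
For (1), apply Lemma~\ref{double} to the ring $B$ and the module $J$ of
Lemma~\ref{spectral}, using new indeterminates $t'$. As a module over
$A\langle t,t'\rangle$, the resulting ring is
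$(A^r\oplus L)\otimes_AA\langle t,t'\rangle$. For (2), apply Lemma~\ref{double} to
$A$ and $\omega_A$.
\end{proof}

\section{Further consequences}\label{further}

For many polynomials the conditions of Section~\ref{background} are now seen to be
sufficient as well as necessary. All the rings we construct are excellent, so they
may be replaced by their completions without affecting normality or lengths.

\begin{corollary}\label{range}
Let $u\in\Q[s]$ be an even polynomial whose sequence of nonzero coefficients
changes sign at most once. The following are equivalent.
\begin{enumerate}
\item A positive multiple of $u$ equals $u_M$ for some nonzero $M\in\PP(R)$ over a
Gorenstein local ring $R$.
\item The same holds with $R$ a normal domain and $M$ cyclic.
\item $u(0)>0$ and $u(1)>0$.
\end{enumerate}
In particular $1+bs^2$ occurs exactly when $b>-1$. In each characteristic, the
values taken over Gorenstein rings by
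$$
\ell(M)\Big/\lim_{n\to\infty}\frac{\ell(F^n(M))}{p^{nd}}
$$
are exactly the positive rational numbers.
\end{corollary}

\begin{proof}
Only the implication from (3) to (2) needs proof. By Descartes' rule, $u$ has at
most one positive root, counted with multiplicity. So (3) implies that $u$ is
positive on $[0,1]$, and Theorem~\ref{main} applies.
\end{proof}

In terms of local Chern characters, the case $1+bs^2$ says that the ratio of
$\ch_{d-2}(\Gdot)(\tau_{d-2}(R))$ to $\ch_d(\Gdot)(\tau_d(R))$ can be any rational
number greater than $-1$, while all the other numbers $\ch_i(\Gdot)(\tau_i(R))$
vanish. Similarly, by Theorem~\ref{main} and \eqref{dual}, the shape $1+as$ of
Roberts' example occurs over a Cohen-Macaulay ring exactly when $a$ is rational
and $|a|<1$.

\begin{corollary}\label{values}
Let $a_0,\dots,a_m$ and $a_\infty$ be positive rational numbers. There exist a
Gorenstein normal local domain $R$ of some dimension $d$, a cyclic module
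$M\in\PP(R)$, and $c>0$, such that
$$
\frac{\ell(F^n(M))}{p^{nd}}=c\,a_n\quad\text{for }0\le n\le m,
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{\ell(F^n(M))}{p^{nd}}=c\,a_\infty.
$$
\end{corollary}

\begin{proof}
Let $f_0,\dots,f_m,f_\infty$ be the Lagrange interpolation polynomials for the
points $1,p^{-2},\dots,p^{-2m},0$, and let $\epsilon$ be the least of the $a_j$.
Apply Theorem~\ref{main} to $u=\epsilon+\sum_j(a_j-\epsilon)f_j(s^2)^2$.
\end{proof}

Thus Szpiro's equality may hold for any given number of iterations of the
Frobenius functor, and still fail in the limit by any positive rational factor.

\begin{remark}
Theorem~\ref{quadric} also enlarges the example of Miller and Singh without
leaving dimension five. Let $p$ be odd, take $k=3$, and let $N$ have length $19$.
Put $B=A\ltimes L^m$. Over the five dimensional Gorenstein ring
$B\ltimes\omega_B$, the extensions of $N$ and $N'$ have the polynomials
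$38(2m+1)\mp4ms^2$, by Lemma~\ref{rules}(3), \eqref{dual} and \eqref{spinor}.
Taking direct sums, we obtain a multiple of $1+bs^2$ for every rational $b$ with
$|b|<1/19$.
\end{remark}

\begin{remark}
Two questions remain. The first is whether $u_M$ can have a zero in $[-1,1]$ when
$M\ne0$. If it cannot, then Theorem~\ref{main} describes all the polynomials
$u_M$ up to positive scalars. The second is whether the ratio in
Corollary~\ref{range} is bounded, above and away from zero, in terms of the
dimension alone. We have not been able to decide either one.
\end{remark}

\end{document}
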